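# Robustly N-expansive surface diffeomorphisms from one gluing formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artigue's theorem states that for each $r\ge2$ some surface diffeomorphism is $C^r$-robustly $r$-expansive but not $(r-1)$-expansive. We prove it using only calculus and compactness. One formula gives the example for every $r$, and an interpolation inequality replaces the stable manifold and $\Omega$-stability theorems. We also show that the general criterion on which the original proof rests is false as stated, and we prove a corrected version.

## 1. Introduction

Let $S$ be a closed Riemannian surface. A diffeomorphism $f$ is *$N$-expansive with constant $\delta$* [Mo] if every set $A$ with $\operatorname{diam}f^n(A)<\delta$ for all $n\in\mathbb Z$ has at most $N$ points. It is *$C^r$-robustly $N$-expansive* if all $C^r$-nearby diffeomorphisms are $N$-expansive.

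**Theorem A** (Artigue [A, Theorem 5.1]). *For each $r\ge2$ there is a $C^\infty$ diffeomorphism $f$ of the genus two surface that is $C^r$-robustly $r$-expansive and not $(r-1)$-expansive. One $r$-expansivity constant works on a $C^r$ neighbourhood of $f$.*

In particular, $f$ is $C^r$-robustly continuum-wise expansive and is not Anosov. In the $C^1$ topology this is impossible on a surface, by results of Mañé [Ma] and Sakai [Sa].

### Previous work

Artigue, Pacifico and Vieitez [APV] built a 2-expansive, non-expansive example. Following Franks and Robinson [FR], they glued Smale's derived-from-Anosov attractor [Sm] to a repeller. Artigue [A] modifies the gluing using figures and local polynomial models for $r=3,4$, and indicates that larger $r$ can be treated similarly, according to parity. The extension to higher genus in [SDV] refers to the same arguments. I know of no other proof.

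Robustness is deduced in [A] from a general criterion. Two $C^r$ curves have an *$r$-tangency* at a point if, written as graphs in a common chart, they have the same Taylor polynomial of degree $r$ there. Equivalently, a defining submersion of one curve, restricted to the other, vanishes there with its first $r$ derivatives. A $C^r$ diffeomorphism is *$Q^r$-Anosov* if it is Axiom A without cycles and its stable and unstable manifolds are curves with no $r$-tangency.

The criterion [A, Theorem 3.7 and Corollary 3.8] asserts that $Q^r$-Anosov diffeomorphisms are $C^r$-robustly $r$-expansive. The argument given for it uses $\Omega$-stability, uniform local maximality, and the $C^r$ dependence of stable manifolds on the diffeomorphism.

### What is new

Sections 2 and 3 contain the whole proof of Theorem A and use no theorem of hyperbolic dynamics. There are two simplifications.

* We never construct invariant sets or invariant manifolds for a perturbation. We only estimate the polynomial through $r+1$ points whose orbits stay close.
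* The single gluing map (5) replaces the local surgeries and the cases. All tangencies are read off from one function of one variable.

We keep the gluing of two tori from [FR, APV]. We also keep two ideas from [A]: Rolle's theorem, and splitting a multiple root into simple ones. The use of a Lyapunov function is in the spirit of Lewowicz [L].

Sections 4 and 5 concern the general criterion and are not needed for Theorem A. For an Axiom A diffeomorphism, call a finite sequence of wandering orbits a *chain* if each orbit starts at the basic set where the previous one ends.

**Theorem B.** *Let $f$ be $Q^r$-Anosov, $r\ge1$, and suppose that no chain contains two orbits of tangency. Then $f$ is $C^r$-robustly $r$-expansive, with a uniform constant.*

**Theorem C.** *There is a $C^\infty$ $Q^3$-Anosov diffeomorphism of the genus three surface that is not 3-expansive.*

Thus the criterion of [A] is false as stated, and the extra hypothesis in Theorem B cannot simply be dropped. That hypothesis holds for the examples in [A] and for their higher genus versions in [SDV]. I do not decide the unrestricted criterion for $r=2$ or $r\ge4$.

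## 2. Robustness

### 2.1. An interpolation lemma

Fix $r,C\ge1$. In the lemma, implied constants depend only on $r$ and $C$, and $\varepsilon>0$ is sufficiently small in terms of $r$ and $C$.

**Lemma 1.** *Let $0<\delta\le1$. For $n\ge0$, let $G_n=(a_n,b_n)\colon[-2\delta,2\delta]^2\to\mathbb R^2$ have $C^r$ norm at most $C$ and satisfy*
$$|\partial_xa_n|\le\tfrac12,\qquad|\partial_yb_n|\ge3,\qquad|\partial_x^ib_n|\le\varepsilon\quad(1\le i\le r).\tag{1}$$
*Let $A_n\subset[-\delta,\delta]^2$ be sets of $j+1\le r+1$ points with $G_n(A_n)=A_{n+1}$. Then each $A_n$ lies on the graph of a polynomial of degree at most $j$ whose nonconstant coefficients are $O(\varepsilon)$. If the hypotheses hold for all $n\in\mathbb Z$, then $j=0$.*

*Proof.* Over $[-\delta,\delta]$, such a graph stays in the domain of $G_n$. Along it, $G_n$ multiplies horizontal distances by at most $\frac12+O(\varepsilon)\le\frac23$. Horizontal distances in $A_n$ are bounded as $n\to-\infty$, so the last assertion follows from the first.

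We prove the first by induction on $j$, the case $j=0$ being trivial. Single out one orbit $p_n=(x_n,y_n)\in A_n$. By induction, the other $j$ points lie on the graph of a polynomial $\gamma_n$ of degree less than $j$, with nonconstant coefficients $O(\varepsilon)$. Let $\omega_n$ be the monic polynomial whose roots are their $j$ abscissas, and put
$$e_n=y_n-\gamma_n(x_n),\qquad \pi_n=\omega_n(x_n),\qquad\Phi_n=b_n-\gamma_{n+1}\circ a_n .$$

The function $x\mapsto\Phi_n(x,\gamma_n(x))$ vanishes at the roots of $\omega_n$. Its $j$-th derivative is $O(\varepsilon)$, since each term given by the chain rule contains some $\partial_x^ib_n$ or a derivative of $\gamma_n$ or $\gamma_{n+1}$. The remainder formula for Lagrange interpolation therefore gives
$$|\Phi_n(x_n,\gamma_n(x_n))|\le M\varepsilon|\pi_n|,\qquad M=M(r,C).$$
Since $e_{n+1}=\Phi_n(p_n)$ and $|\partial_y\Phi_n|\ge3-O(\varepsilon)$, we obtain
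$$|e_{n+1}|\ge(3-O(\varepsilon))|e_n|-M\varepsilon|\pi_n|.\tag{2}$$

Next, $\pi_{n+1}=\prod_{q\in A_n\setminus\{p_n\}}(a_n(p_n)-a_n(q))$. Moving $p_n$ vertically onto the graph of $\gamma_n$ changes this product by $O(|e_n|)$. Horizontal distances along the graph are contracted, so
$$|\pi_{n+1}|\le|\pi_n|+O(|e_n|).\tag{3}$$

By (2) and (3), the numbers $\ell_n=|e_n|-M\varepsilon|\pi_n|$ satisfy $\ell_{n+1}\ge2\ell_n$. They are bounded, so none is positive. Thus $|e_n|\le M\varepsilon|\pi_n|$. In particular $\pi_n\ne0$, for otherwise $p_n$ would be one of the other points. The polynomial $\gamma_n+(e_n/\pi_n)\omega_n$ completes the induction. ∎

### 2.2. Attractor–repeller pairs

Let $f$ be a $C^r$ diffeomorphism of $S$ with disjoint compact invariant sets $\Lambda_+,\Lambda_-$. Put $U_\pm=S\setminus\Lambda_\mp$. Suppose that $U_\pm$ carries an invariant foliation $\mathcal F_\pm$ by $C^r$ curves, whose local leaves vary continuously in the $C^r$ topology. Suppose also that as $n\to\pm\infty$, uniformly on compact subsets of $U_\pm$,
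$$\operatorname{dist}(f^nz,\Lambda_\pm)\to0,\qquad\|Df^n|_{T\mathcal F_\pm}\|\to0,\qquad\|Df^n|_{TS/T\mathcal F_\pm}\|\to\infty.\tag{4}$$
In our example, both foliations will consist of parallel lines on a punctured torus.

**Proposition 2.** *If $\mathcal F_+$ and $\mathcal F_-$ have no $r$-tangency, then all diffeomorphisms $C^r$-close to $f$ are $r$-expansive with a common constant.*

*Proof.* Take open neighbourhoods $V_\pm$ of $\Lambda_\pm$ such that $V_+\cup f(V_+)$ and $V_-\cup f(V_-)$ have disjoint closures. Put $K_\pm=S\setminus V_\mp$. Choose $N$ such that $f^{\pm N}(K_\pm)\subset V_\pm$ and such that, on $K_\pm$, the two norms in (4) for $n=\pm N$ are at most $\frac14$ and at least $4$, respectively.

At $z\in K_+$, take an orthonormal frame $(\mathbf e_1,\mathbf e_2)$ with $\mathbf e_1$ tangent to $\mathcal F_+$. Write the local leaf as $\exp_z(x\mathbf e_1+\beta(x)\mathbf e_2)$, and straighten it by the chart
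$$\chi(x,y)=\exp_z\big(x\mathbf e_1+(\beta(x)+y)\mathbf e_2\big).$$
These charts form a $C^r$-compact family. In the charts at $z$ and $f^Nz$, the map $f^N=(a,b)$ preserves the $x$-axis, and $|\partial_xa|\le\frac14$, $|\partial_yb|\ge4$ at the origin.

By compactness, for each $\varepsilon$ there is $\delta$ with the following property. For all $g$ close enough to $f$ and all $z\in K_+$, we have $g^Nz\in K_+$, and $g^N$ satisfies (1) in the charts at $z$ and $g^Nz$. The bound $C$ is independent of $\varepsilon$. The same holds for $g^{-N}$ on $K_-$.

If the proposition fails, there are $g_k\to f$ and sets $A_k$ of $r+1$ points with $\sup_n\operatorname{diam}g_k^n(A_k)\to0$. Pick $z_k\in A_k$, with $k$ large. If its $g_k$-orbit missed $K_+\cap K_-$, it would lie entirely in $V_+$ or entirely in $V_-$, contradicting the last assertion of Lemma 1. After replacing $A_k$ by an iterate and passing to a subsequence, we may assume that $z_k\in K_+\cap K_-$, that $z_k\to z$, and that both charts $\chi_k^\pm$ at $z_k$ converge.

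Apply Lemma 1 forwards and backwards. In the chart $\chi_k^\pm$, the set $A_k$ lies on the graph of a polynomial $\gamma_k^\pm$ of degree at most $r$. Since $\gamma_k^\pm(0)=0$ and $\varepsilon$ is arbitrary, $\gamma_k^\pm\to0$. Hence the curves and functions
$$\sigma_k(x)=\chi_k^+(x,\gamma_k^+(x)),\qquad\varphi_k=(y-\gamma_k^-(x))\circ(\chi_k^-)^{-1}$$
converge in $C^r$ to a parametrization $\sigma$ of the $\mathcal F_+$-leaf at $z$ and a defining submersion $\varphi$ of the $\mathcal F_-$-leaf.

The function $\varphi_k\circ\sigma_k$ has $r+1$ distinct zeros tending to $0$. By Rolle's theorem, each of its derivatives of order at most $r$ has a zero tending to $0$. So $\varphi\circ\sigma$ vanishes at $0$ with its first $r$ derivatives. This is an $r$-tangency, a contradiction. ∎

## 3. Proof of Theorem A

### 3.1. The attractor

We recall the derived-from-Anosov construction in a convenient form. Let $L$ be a positive power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on $\mathbb T^2$. In orthonormal eigencoordinates, $L(x,y)=(x/\lambda,\lambda y)$ with $\lambda>1$. Write $(\rho,\theta)$ for polar coordinates.

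Choose a smooth nonincreasing function $m(\rho)$, equal to $\lambda$ near $0$ and to $1/\lambda$ for $\rho\ge\frac14$. Require that $m+\rho m'>0$, and that $m'<0$ where $m=1$. It suffices to let $\log m$ decrease slowly as a function of $\log\rho$. Set
$$F(x,y)=(m(\rho)x,\lambda y)\quad\text{for }\rho\le\tfrac14,\qquad F=L\quad\text{elsewhere}.$$
The horizontal derivative $\alpha=m+m'x^2/\rho$ is positive. So $L^{-1}F$ is increasing on each horizontal chord of the disc, and $F$ is a diffeomorphism. Also $F^*dy=\lambda\,dy$.

Let $B=\{z:F^{-n}z\to0\}$ be the open basin of the source $0$, and let $\Lambda=\mathbb T^2\setminus B$. We claim that $\alpha<1$ on $\Lambda$.

Consider the disc $D=\{m>1\}$. The image of its chord at height $y/\lambda$ contains its chord at height $y$, so $F^{-1}D\subset D$. Moreover $F^{-1}$ strictly decreases $\rho$ on $D\setminus\{0\}$, so $D\subset B$. If $\alpha(z)\ge1$, then either $z\in D$, or $m=1$ and $x=0$ at $z$, in which case $F^{-1}z\in D$. This proves the claim.

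Near $0$, the map $F$ is multiplication by $\lambda$. Thus $z\mapsto\lambda^nF^{-n}z$, with $n$ large, is a well-defined diffeomorphism $B\to\mathbb R^2$. It preserves $dy$ and conjugates $F$ to multiplication by $\lambda$. We use it to write
$$\mathbb T^\circ:=\mathbb T^2\setminus\{0\}=\Lambda\sqcup(\mathbb R^2\setminus\{0\}).$$
Forward iterates of a compact subset of $\mathbb T^\circ$ leave every compact subset of $B$, so they converge uniformly to $\Lambda$. Since $\alpha<1<\lambda$ on $\Lambda$, the horizontal foliation $dy=0$ of $\mathbb T^\circ$ satisfies (4) as $n\to+\infty$.

### 3.2. The gluing formula

Fix $r\ge2$. On $\mathbb R^2\setminus\{0\}$, for small $\varepsilon>0$, put
$$s=1-\frac{3xy}{\rho^2}=1-\tfrac32\sin2\theta,\qquad\tau=\varepsilon\sin(2\pi\log_\lambda\rho),$$
and define
$$\boxed{\ \psi(x,y)=(1-\Pi)\Big(\frac1x,\frac1y\Big),\qquad\Pi=\prod_{j=1}^r\big(s-j\tau(1-s)\big).\ }\tag{5}$$

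Since $\Pi=1$ when $s=1$, the quotient $w=(1-\Pi)/(1-s)$ is a polynomial in $s$ and $\tau$. Hence $\psi=3w\cdot(y,x)/\rho^2$ is smooth across the axes. It satisfies $\psi(\lambda z)=\psi(z)/\lambda$, and in polar coordinates it is
$$(\rho,\theta)\mapsto(3w/\rho,\ \pi/2-\theta).$$
For $\varepsilon=0$ we have $w=1+s+\dots+s^{r-1}>0$, because $s\ge-\frac12$. So for small $\varepsilon$ we have $w>0$ and $\partial_\rho(w/\rho)<0$ on $1\le\rho\le\lambda$, and hence everywhere by scaling. Thus $\psi$ is a diffeomorphism of $\mathbb R^2\setminus\{0\}$ that exchanges its two ends.

Take two copies $U_+,U_-$ of $\mathbb T^\circ$, and identify $z\in\mathbb R^2\setminus\{0\}\subset U_+$ with $\psi(z)\in U_-$. The result $S$ is the connected sum of two tori. Since $\psi(\lambda z)=\psi(z)/\lambda$, the maps $F$ on $U_+$ and $F^{-1}$ on $U_-$ define a smooth diffeomorphism $f$ of $S$. The two copies $\Lambda_\pm$ of $\Lambda$ and the two horizontal foliations $\mathcal F_\pm$ satisfy (4).

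In the coordinates of $U_+$, the leaves in $U_+\cap U_-$ are
$$\mathcal F_+:\ y=\text{const},\qquad\qquad\mathcal F_-:\ v:=\frac{1-\Pi}{y}=\text{const}.$$

### 3.3. The map is robustly $r$-expansive

By Proposition 2, it suffices to show that $\partial_xv,\dots,\partial_x^rv$ have no common zero. By scaling, we need only check this on the compact annulus $1\le\rho\le\lambda$. There it is an open condition, so it suffices to check it for $\varepsilon=0$.

On the line $y=0$ we have $v=3r/x$, so $\partial_xv\ne0$. On a line $y=c\ne0$, the angle $\theta$ is a regular parameter and
$$v=\frac{1-s(\theta)^r}{c}.$$
The function $s=1-\frac32\sin2\theta$ has simple zeros and nondegenerate critical points. Where $s=0$, the $r$-th derivative of $s^r$ is nonzero. Elsewhere its first or second derivative is nonzero. Since $r\ge2$, the condition holds.

### 3.4. The map is not $(r-1)$-expansive

Let $z_0=(x_0,y_0)$ be a point with $\rho=1$ and $s=0$. There $\tau=0$, $y_0\neq0$ and $\partial_xs\ne0$. For small $\varepsilon$, each of the $r$ equations
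$$s=j\tau(1-s),\qquad j=1,\dots,r,$$
therefore defines a curve through $z_0$ transverse to the horizontal lines. For $c$ near $y_0$, it meets $y=c$ at a point $z_j(c)$, and $z_j(c)\to z_0$ as $c\to y_0$.

Two of these curves can meet only where $s=\tau=0$. Near $z_0$ this happens only at $z_0$. So for $c\ne y_0$, the set $A_c=\{z_1(c),\dots,z_r(c)\}$ has exactly $r$ points.

On $A_c$ we have $y=c$ and $\Pi=0$, so $v=1/c$. Thus $A_c$ lies on one arc of $\mathcal F_+$ and on one arc of $\mathcal F_-$, and both arcs shrink to $z_0$ as $c\to y_0$. By (4), forward iterates stretch the first arc by a uniformly bounded factor, and backward iterates do the same to the second. Hence
$$\sup_{n\in\mathbb Z}\operatorname{diam}f^n(A_c)\to0\qquad(c\to y_0).$$
This proves Theorem A. ∎

**Remark.** As in [A], the example is $Q^r$-Anosov. On $\Lambda$ the derivative $DF$ is triangular with diagonal entries $\alpha<1<\lambda$, so $\Lambda_\pm$ are hyperbolic. They contain the chain recurrent set. A diffeomorphism with hyperbolic chain recurrent set is Axiom A without cycles [FS].

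## 4. Proof of Theorem B

We use three classical facts, applied only to $f$ itself.

1. *Filtrations* [Sh]. Let $f$ be Axiom A without cycles. Let $\mathcal A$ be a family of basic sets such that every orbit starting at a member of $\mathcal A$ ends at a member of $\mathcal A$. Then $\Lambda_+=\bigcup_{\Delta\in\mathcal A}W^u(\Delta)$ and $\Lambda_-=\bigcup_{\Delta\notin\mathcal A}W^s(\Delta)$ are disjoint compact invariant sets. Under $f^{\pm1}$, the set $\Lambda_\pm$ uniformly attracts compact subsets of $S\setminus\Lambda_\mp$.
2. *Hyperbolicity* [SS]. A compact invariant set is hyperbolic if no nonzero tangent vector over it has a bounded full orbit and its minimal subsets all have the same stable dimension.
3. *Stable manifolds* [HP, HPPS]. The stable manifolds of a hyperbolic attracting set of a $C^r$ diffeomorphism foliate its basin. The local leaves are $C^r$ and vary continuously in the $C^r$ topology.

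Let $\mathcal A$ consist of the basic sets at which some chain containing a tangency ends. Fact 1 applies. There is no tangency in $\Lambda_-$, because every orbit of tangency ends in $\mathcal A$. There is none in $\Lambda_+$, because it would extend a chain that already contains one.

A vector with bounded full orbit is tangent to both the stable and the unstable manifold. So $\Lambda_\pm$ are hyperbolic by Fact 2. Fact 3 provides the foliations $\mathcal F_\pm$, and hyperbolicity together with uniform attraction gives (4). Proposition 2 finishes the proof. ∎

## 5. Proof of Theorem C

We place a quadratic tangency on each side of a saddle. Orbits passing near both then see two parabolas with perpendicular axes. Such parabolas can meet in four points, but they never have a 3-tangency. The creation of cubic tangencies from two quadratic ones goes back to Gonchenko, Shilnikov and Turaev; see [KS, §2].

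### Step 1. A local model

Choose a smooth function $P$ with
$$P(t)=t^3/3-t\ \ (|t|\le2),\qquad P(t)=t\ \ (|t|\ge3),\qquad P'(t)>0\ \ (|t|>1).$$
Then $|P|\le3$ on $[-3,3]$. Choose a compactly supported smooth $\kappa\colon\mathbb R\to[0,1]$ with $\kappa=1$ on $[-4,4]$ and $|\kappa'|<\frac16$.

In the $(\xi,\eta)$-plane put $t=\xi+\eta$. In the coordinates $(t,\eta)$, define
$$h(t,\eta)=\big(t,\ \eta+\kappa(\eta-t)(P(t)-t)\big).$$
This is a diffeomorphism, supported in some open square $|\xi|,|\eta|<R$ with $R\ge3$. It sends the vertical line $\xi=-c$ to the curve
$$\eta=c+(1-\kappa(c))\,t+\kappa(c)P(t).$$
These curves have two properties.

* **(a)** They have no 3-tangency with horizontal lines. Indeed, $d\eta/dt=0$ forces $\kappa(c)>0$ and $|t|\le1$, and then $d^3\eta/dt^3=2\kappa(c)\ne0$.
* **(b)** In the strip $|\eta|\le1$ they are given by $\eta-P(t)=c$. Indeed, in this strip either $|t|\ge3$ or $|c|\le4$.

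From now on take $\lambda>4R^2$ in §3.1.

### Step 2. A diffeomorphism with a saddle

On the torus $(\mathbb R\cup\{\infty\})^2$, the map $(x,y)\mapsto(\lambda x,\lambda y)$ has a source $(0,0)$, a sink $(\infty,\infty)$, and saddles $p=(\infty,0)$ and $p'=(0,\infty)$. Let $\Sigma$ be the complement of the source and the sink. It is the union of $\{p,p'\}$ and two punctured planes, with coordinates $(x,y)$ and $(X,Y)=(1/x,1/y)$.

Attach $(\mathbb T^\circ,F^{-1})$ to the first punctured plane and $(\mathbb T^\circ,F)$ to the second, using the respective equivariant maps
$$\frac{(x-y,\ x+y)}{x^2+y^2},\qquad\frac{(X+Y,\ Y-X)}{X^2+Y^2}.$$
This gives a diffeomorphism $f_0$ of the genus three surface $\Lambda_-\sqcup\Sigma\sqcup\Lambda_+$. In $\Sigma$, its unstable and stable manifolds are, respectively, the level curves of
$$v=\frac{x+y}{x^2+y^2}=\frac{XY(X+Y)}{X^2+Y^2},\qquad u=\frac{xy(x-y)}{x^2+y^2}=\frac{Y-X}{X^2+Y^2}.$$
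Throughout $\Sigma$ we have $v\circ f_0=v/\lambda$ and $u\circ f_0=\lambda u$.

In either punctured plane, one of $u,v$ is homogeneous of degree $1$, the other is homogeneous of degree $-1$, and $uv=\pm\frac14\sin4\theta$. Hence $du\wedge dv=\pm\rho^{-1}\cos4\theta\,d\rho\wedge d\theta$. Where this vanishes we have $u\ne0$. There $\theta$ parametrizes the level curve of $u$, and $v=\pm\sin4\theta/(4u)$ has a nondegenerate critical point on it. So $f_0$ has no 2-tangency.

Near $p$,
$$v=\frac{X(1+Xy)}{1+X^2y^2},\qquad u=\frac{y(1-Xy)}{1+X^2y^2}.$$
Thus $(v,u)$ is a linearizing chart at $p$. After multiplying $u$ and $v$ by a constant, we may assume that it contains $[-2,2]^2$ and the image of this square.

### Step 3. Inserting the tangencies

Let $N$ be large and $d=\lambda^{1/2-N}$. In this chart, consider the boxes
$$B_1:\ (v,u)=(1+d\xi,\ d\eta),\qquad B_2:\ (v,u)=(d\eta',\ 1+d\xi'),$$
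where $|\xi|,|\eta|,|\xi'|,|\eta'|\le R$ and $dR<\frac12$. Let $h_1$ and $h_2$ be the copies of $h$ in the coordinates $(\xi,\eta)$ and $(\xi',\eta')$, extended by the identity. Put
$$f=h_1\circ f_0\circ h_2^{-1}.$$

Let $Z=\Lambda_-\cup\{p,p'\}\cup\Lambda_+$. The function $E=\frac{x^2}{1+x^2}+\frac{y^2}{1+y^2}$ extends continuously to the surface. It takes only the values $0,1,2$ on $Z$, and $E\circ f_0>E$ off $Z$. As $N\to\infty$ the boxes shrink to two points outside $Z$, so $E\circ f>E$ off $Z$ for large $N$. The chain recurrent set of $f$ therefore lies in $Z$, which is hyperbolic with one-dimensional bundles. By [FS], $f$ is Axiom A without cycles.

### Step 4. There is no 3-tangency

Along the strict past of a point of $B_1$ we have $v>\frac32$. Along the strict future of a point of $B_2$ we have $u>\frac32$. So an orbit meets each box at most once, and if it meets both, it meets $B_1$ first.

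The unstable curves in $B_1$ are therefore the curves of Step 1, and so are the stable curves in $B_2$. Orbits meeting neither box have no 3-tangency by Step 2. Orbits meeting exactly one have none by (a).

Suppose an orbit passes from $B_1$ to $B_2$ in $n$ steps, and put $\mu=\lambda^{-n}$. Then
$$\eta=\frac\mu d(1+d\xi'),\qquad\eta'=\frac\mu d(1+d\xi).$$
If $n<N$, then $\eta>\sqrt\lambda/2>R$, which is impossible. So $n\ge N$ and $0<\eta,\eta'<1$, and (b) applies in both boxes.

For fixed $n$, use $t=\xi+\eta$ and $t'=\xi'+\eta'$ as affine coordinates on these orbits. With $\nu=\mu/(1-\mu^2)$, we have $\eta=\nu(t'-\mu t)+\text{const}$, and symmetrically for $\eta'$. By (b), the unstable and stable curves are, respectively,
$$t'=T(t)+c,\qquad t=T(t')+c',\qquad\text{where }T(t)=P(t)/\nu+\mu t.\tag{6}$$
At a 3-tangency $(t,t')$, the composition $(T+c')\circ(T+c)$ agrees with the identity to third order at $t$. In particular,
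$$T'(t)T'(t')=1,\qquad T''(t')T'(t)^2+T'(t')T''(t)=0.\tag{7}$$

Suppose $|t|>2$. Then $T'(t)\ge b/\nu$, where $b=\min_{|x|\ge2}P'(x)>0$. The first equation gives $T'(t')=O(\nu)$, so $t'$ is close to $\pm1$ and $|T''(t')|\ge1/\nu$. In the second equation, the first term then has size at least $b^2/\nu^3$, while the second is $O(1)$. This is impossible for large $N$. By symmetry, we conclude that $|t|,|t'|\le2$.

On $[-2,2]$ we have $T'=(t^2-k)/\nu$, with $k=1-\mu\nu>0$. Away from the critical points, the Schwarzian derivative of $T$ is
$$\mathcal ST=\frac{T'''}{T'}-\frac32\Big(\frac{T''}{T'}\Big)^2=-\frac{4t^2+2k}{(t^2-k)^2}<0.$$
So the composition has Schwarzian derivative $\mathcal ST(t')\,T'(t)^2+\mathcal ST(t)<0$, whereas that of the identity is zero. This contradiction shows that $f$ is $Q^3$-Anosov.

### Step 5. Four orbits that stay close

Keep $f$ fixed and let $n\to\infty$. Put $t_*=\sqrt k$ and $J=[t_*-3\nu,\ t_*+3\nu]$. Choose $c$ so that $H=T+c$ satisfies $H(t_*)=t_*-3\nu$. Then
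$$H(t_*\pm3\nu)=t_*-3\nu+9t_*\nu\pm9\nu^2>t_*+3\nu.$$
So the image of each half of $J$ covers $J$. Each of the four itineraries of length two through the halves gives a point $t\in J$ with $H(t)\in J$ and $H^2(t)=t$. These four points are distinct, because the common endpoint $t_*$ of the halves satisfies $H^2(t_*)\notin J$.

The four points $(t,t')=(t,H(t))$ lie on both curves (6), with $c'=c$. They have $|\xi|,|\xi'|<2$, so they define four orbits passing from $B_1$ to $B_2$ in $n$ steps. Their coordinates $\xi,\xi'$ differ by $O(\nu)$. At times $0\le i\le n$, these orbits are at
$$(v,u)=\big(\lambda^{-i}(1+d\xi),\ \lambda^{i-n}(1+d\xi')\big),$$
so they are $O(\nu)$ apart.

By (b), $h_1^{-1}$ puts the four points in $B_1$ on an unstable arc of $f_0$ of length $O(\nu)$. The box $B_1$ is a compact subset of the repelling copy of $\mathbb T^\circ$, so by §3.1 all backward iterates of this arc have length $O(\nu)$. The same argument in $B_2$ controls all times after $n$. Since $\nu\to0$, the map $f$ is not 3-expansive. ∎

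**Where the original argument fails.** The proof of [A, Theorem 3.4], reused for Theorem 3.7, asserts that points of a compact set disjoint from the nonwandering set reach local stable manifolds of that set in uniformly bounded time. Near a stable separatrix of a saddle this is false, as the unbounded passage times $n$ above show. Proposition 2 avoids the problem because compact subsets of the basin of an attracting set are attracted uniformly.
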